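\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\G}{\Gamma}\newcommand{\e}{\varepsilon}\newcommand{\om}{\omega}\newcommand{\al}{\alpha}
\newcommand{\nr}[1]{\Vert #1\Vert}
\newcommand{\innp}[2]{\langle #1,#2\rangle}
\newcommand{\jp}[1]{\left\langle #1\right\rangle}
\newcommand{\Opw}{\mathrm{Op}_h^w}\newcommand{\Opa}{\mathrm{Op}_h^{aw}}
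\newcommand{\NE}{N_E\G}\newcommand{\sg}{\sigma_\G}
\newcommand{\Sc}{\mathcal S}\newcommand{\Tc}{\mathcal T}\newcommand{\Kc}{\mathcal K}
\newcommand{\Dc}{\mathcal D}\newcommand{\Mc}{\mathcal M}\newcommand{\Rc}{\mathcal R}
\newcommand{\Xc}{\mathcal X}\newcommand{\Hn}{\mathcal H^n}
\newcommand{\mm}{\mathfrak m}\newcommand{\qq}{\mathfrak q}
\newcommand{\sZ}{\mathsf Z}\newcommand{\sA}{\mathsf A}\newcommand{\sB}{\mathsf B}
\DeclareMathOperator{\II}{II}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\divg}{div}\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Helmholtz equation with returning rays]{Semiclassical measures for the Helmholtz equation with an unbounded source and returning rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the high frequency Helmholtz equation with a source carried by a possibly unbounded submanifold of $\R^n$. Its semiclassical measure was known when the normal rays are not incoming at infinity, almost never come back normally to the source, and never start from a turning point. We remove the first two assumptions, allow generic turning points, and weaken the decay required of the amplitude. All the semiclassical measures are obtained from an explicit sum over rays. There is only one of them if and only if the actions of the returning rays are distributed according to Rajchman measures. For analytic data this forces the returning rays to be negligible, but for smooth data it does not.
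\end{abstract}

\maketitle

\section{Statement of the result}

This paper deals with the behavior, as $h\to0$, of the outgoing solution on $\R^n$ of
\begin{equation}\label{helm}
(H_h-E_h)u_h=S_h,\qquad H_h=P_h-ihV_2(x),\qquad P_h=-h^2\Delta+V_1(x).
\end{equation}
The source is built from a smooth embedded submanifold $\G$ of dimension $d\in\{0,\dots,n-1\}$ with surface measure $\sg$, an amplitude $A\in C^\infty(\G)$ and a profile $S$ in the Schwartz space $\Sc$:
\begin{equation}\label{source}
S_h(x)=h^{\frac{1-n-d}2}\int_\G A(z)\,S\Big(\frac{x-z}h\Big)\,d\sg(z).
\end{equation}
A semiclassical measure of $(u_h)$ is a limit, along a sequence $h\to0$, of the linear forms $q\mapsto\innp{\Opw(q)u_h}{u_h}$ on $C_0^\infty(\R^{2n})$, where $\Opw$ is the Weyl quantization (see \cite{Zwo}).

These measures were first computed for point sources and affine subspaces \cite{BCKP,CPR,Cas,WZ,Fou}. Bony \cite{Bon} treated point sources for a general non-trapping potential by a time-dependent method. Royer extended it to bounded submanifolds and variable absorption \cite{Roy10,Roy14}, and then to unbounded submanifolds \cite[Theorem 1.1]{Roy15}. This last theorem is the most general one we know of. It relies on three geometric assumptions.
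\begin{enumerate}[(a)]
\item Far from the origin, the normal bundle of $\G$ avoids an incoming region.
\item Almost no ray leaving $\G$ normally meets $\G$ normally again.
\item $V_1<E_0$ on $\G$, where $E_0=\lim E_h$.\footnote{This inequality is misprinted in the arXiv version of \cite{Roy15}. Statement numbers for \cite{Roy14,Roy15} refer to the arXiv versions.}
\end{enumerate}
The first one excludes an Archimedean spiral. When $V_1=0$, the second one excludes a sphere, or two parallel hyperplanes. Without (b), the solution for a point source is still a sum of Lagrangian states away from the source, but an example shows that the measure need not be unique \cite{Bon} (see also \cite{CK}). To our knowledge, neither the set of all the measures nor the exact condition for uniqueness had been determined, even for a point source. We do both here, without (a) and (b), and with a generic condition in place of (c).

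\medskip
Our assumptions on the operator are those of \cite{Roy15}. The potentials are smooth and real, and for some $\rho>0$ and all $\gamma\in\N^n$,
\begin{equation}\label{decV}
\partial^\gamma V_1(x)=O\big(\jp x^{-\rho-|\gamma|}\big),\qquad \partial^\gamma V_2(x)=O\big(\jp x^{-1-\rho-|\gamma|}\big),
\end{equation}
where $\jp x=(1+|x|^2)^{1/2}$. Let $p(x,\xi)=|\xi|^2+V_1(x)$, let $H_p=(2\xi,-\nabla V_1)$ be its hamiltonian field and $\phi^t(w)=(X(t,w),\Xi(t,w))$ its flow. The energy $E_0>0$ satisfies the weak damping condition
\begin{equation}\label{damp}
p(w)=E_0\ \text{ and }\ \sup_{t\in\R}|X(t,w)|<\infty\quad\Longrightarrow\quad\exists T>0,\ \int_0^TV_2(X(t,w))\,dt>0,
\end{equation}
and $E_h=E_0+h\tilde E+o(h)$ with $\Im E_h\geq0$. Let $\delta>\frac12$, and let $\nr\cdot_{\pm\delta}$ be the norm of $L^{2,\pm\delta}=L^2(\jp x^{\pm2\delta}dx)$. By \cite[Theorems 1.2 and 1.4]{Roy14} there is $h_0\in]0,1]$ such that for $h\leq h_0$ and $f\in L^{2,\delta}$ the limit $R_hf=\lim_{\e\to0^+}(H_h-E_h-i\e)^{-1}f$ exists in $L^{2,-\delta}$, and
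\begin{equation}\label{res}
\nr{R_hf}_{-\delta}\leq Ch^{-1}\nr f_\delta.
\end{equation}

We turn to the source. As in \cite{Roy15}, we require that $\theta A\in C_0^\infty(\G)$ for every $\theta\in C_0^\infty(\R^n)$. Let $\II$ be the second fundamental form of $\G$. For $\al\in\Z^n$ we set $Q_\al=\al+]-1,1[^n$ and
\begin{gather*}
\mm_\al=\mathbf 1_{Q_\al}\big(|A|+\nr{dA}+|A|\,\nr{\II}\big)\sg,\\
M_\al=\mm_\al(\R^n),\qquad K_\al=\sup_{x\in\R^n,\,r>0}r^{-d}\mm_\al(B(x,r)).
\end{gather*}
Notice that $M_\al\leq CK_\al$. We assume that, for some $\delta>\frac12$,
\begin{equation}\label{decA}
\sum_{\al\in\Z^n}\jp\al^{2\delta}M_\al K_\al<\infty.
\end{equation}
The hypotheses of \cite{Roy15} amount to $\sum\jp\al^\delta M_\al<\infty$ and $\sup\jp\al^\delta K_\al<\infty$, so they imply \eqref{decA}. For $A=\jp z^{-N}$ on an affine subspace with $d\geq1$ they need $N>d+\frac12$, while \eqref{decA} needs $N>\frac{d+1}2$. We will see that $S_h\in L^{2,\delta}$, and we put $u_h=R_hS_h$.

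Our only geometric assumption is
\begin{equation}\label{reg}
E_0\text{ is a regular value of the restriction of $V_1$ to $\G$.}
\end{equation}
It follows from (c), and by Sard's theorem it holds for almost every $E_0$. It means that $E_0$ is a regular value of $p$ on the normal bundle $N\G=\{(z,\xi):z\in\G,\ \xi\perp T_z\G\}$. Thus $\NE=N\G\cap p^{-1}(E_0)$ is a manifold of dimension $n-1$. We endow it with the measure $\lambda$ such that $d\sg(z)\,d\xi=d\lambda\,dp$. The set $\{\xi=0\}$ is $\lambda$-negligible. Elsewhere, $2|\xi|\lambda$ is the product of $\sg$ with the surface measure of the normal spheres, which is the measure $\sigma_{\NE}$ of \cite{Roy15}.

Points of $\NE$ are written $\om=(z,\xi)$. With $\hat S(\xi)=\int e^{-i\innp x\xi}S(x)\,dx$, we set
\begin{gather*}
b(\om)=(2\pi)^{\frac{d+1-n}2}A(z)\hat S(\xi),\qquad \Phi(t,w)=\int_0^t2|\Xi(s,w)|^2\,ds,\\
\eta(t,w)=\exp\Big(it\tilde E-\int_0^tV_2(X(s,w))\,ds\Big).
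\end{gather*}
The function $\Phi$ is the action. The measure $\mu$ found in \cite{Roy15} is given by
\begin{equation}\label{mu}
\int q\,d\mu=\int_{\NE}\int_0^\infty q(\phi^t(\om))\,|b(\om)\eta(t,\om)|^2\,dt\,d\lambda(\om).
\end{equation}

Formula \eqref{mu} adds the intensities of the rays. In general one has to add their complex amplitudes, which we now define. Since $N\G$ is Lagrangian, \eqref{reg} says that $H_p$ is not tangent to $N\G$ at any point of $\NE$. Hence
\[
\iota:\R\times\NE\to\R^{2n},\qquad\iota(t,\om)=\phi^t(\om),
\]
is a Lagrangian immersion, and the complexified differential $\sZ(t,\om)$ of the map $(t,\om)\mapsto X(t,\om)-i\Xi(t,\om)$ is invertible. For $\xi\neq0$, the quadratic form
\[
\qq_\om(\tau,y)=4|\xi|^2\tau^2+|y|^2+i\innp\xi{\II_z(y,y)}+2i\tau\innp{\nabla V_1(z)}{y+\tau\xi}
\]
on $\R\times T_z\G$ has a positive definite real part. We set
\[
\Dc(t,\om)=\det\qq_\om\cdot\det\big(\sZ(t,\om)\sZ(0,\om)^{-1}\big),\qquad\beta(t,\om)=b(\om)\,\eta(t,\om)\,\Dc(t,\om)^{-1/2}.
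\]
The square root is continuous in $t$, and is fixed at $t=0$ by $\int e^{-\qq_\om/2}=(2\pi)^{\frac{d+1}2}\Dc(0,\om)^{-1/2}$. For $k\in\R$ let
\begin{equation}\label{muk}
\Psi_k(w)=\sum_{\substack{t>0,\ \om\in\NE\\ \phi^t(\om)=w}}\beta(t,\om)\,e^{ik\Phi(t,\om)},\qquad\mu_k=|\Psi_k|^2\,\Hn,
\end{equation}
where $\Hn$ is the $n$-dimensional Hausdorff measure on $\R^{2n}$.

Finally, let $N_*=\{\om\in\NE:b(\om)\neq0\}$. The set of returns is
\[
\Rc=\{(t,\om):t>0,\ \om\in N_*,\ \phi^t(\om)\in N_*\}.
\]
It carries the measure $\lambda_\Rc$ obtained by summing in $t$ and integrating in $\om$ against $\lambda$. Since $H_p$ is not tangent to $N\G$, the subsets $\Rc_T=\Rc\cap\{t\leq T,\ |z|\leq T\}$ have finite measure.

\begin{theorem}\label{main}
Assume \eqref{decV}, \eqref{damp}, \eqref{decA} and \eqref{reg}.
\begin{enumerate}[(i)]
\item The family $(u_h)_{h\leq h_0}$ is bounded in $L^{2,-\delta}$.
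\item The series \eqref{muk} converges absolutely $\Hn$-almost everywhere. The $\mu_k$ are Radon measures, locally bounded uniformly in $k$, and for all $q\in C_0^\infty(\R^{2n})$
\[
\innp{\Opw(q)u_h}{u_h}=\int q\,d\mu_{1/h}+o(1)\qquad(h\to0).
\]
Thus the semiclassical measures of $(u_h)$ are exactly the limit points of $\mu_k$ as $k\to+\infty$.
\item The average of $\int q\,d\mu_k$ over $k\in[k_0,k_0+L]$ tends to $\int q\,d\mu$ as $L\to+\infty$, uniformly in $k_0$.
\item The semiclassical measure is unique if and only if
\begin{equation}\label{raj}
\forall T>0,\qquad\int_{\Rc_T}e^{ik\Phi}\,d\lambda_\Rc\xrightarrow[k\to+\infty]{}0.
\end{equation}
In that case it is equal to $\mu$.
\end{enumerate}
\end{theorem}

A measure on $\R$ whose Fourier transform vanishes at infinity is called a Rajchman measure (see \cite{Lyo}), and \eqref{raj} asks this of the distribution of $\Phi$ on each $\Rc_T$. Under (b) we have $\lambda_\Rc=0$, so the convergence and the formula of \cite{Roy15} are a special case. The next statement tells how far (b) is from being necessary.

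\begin{corollary}\label{cor}
If $V_1$ and $\G$ are moreover real analytic, the semiclassical measure is unique if and only if $\lambda_\Rc=0$. On the other hand, there is a smooth example, with $n=2$ and $V_1=V_2=0$, for which $\lambda_\Rc\neq0$ and the semiclassical measure is unique.
\end{corollary}

The bound (i) fails for $\delta=\frac12$, see Remark \ref{sharp}. We do not treat the case where $E_0$ is a critical value of $V_1|_\G$.

\medskip
Let us describe the main difficulty. The source has size $\sqrt h$, so \eqref{res} only gives $u_h=O(h^{-1/2})$, and this is too weak to neglect the distant part of $\G$. In \cite{Roy15} that part is harmless because, by (a), it sends no ray towards the origin. Without (a) we need an estimate which gains $\sqrt h$, although $\G$ may have arbitrarily many sheets and arbitrarily large curvature in a distant unit cube. We obtain it from a Rellich identity on Lipschitz graphs and from a variant of the monotonicity formula for varifolds \cite{All}, which bounds the amplitude that a transverse curve can meet. The two are linked by the duality between chains and antichains \cite{Mir}, in the spirit of \cite{ACP}.

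For the bounded part of the source we integrate the propagator in time, following \cite{Cas,Bon,Roy10}. As in \cite{Cas} we use wave packets, so that neither $\G$ nor the caustics need a separate treatment. Oscillating terms produced by a set of returning rays of positive measure are familiar in spectral asymptotics \cite{SV,WX}, and \eqref{cross} below is their counterpart for \eqref{helm}.

Section \ref{sec-source} contains the estimate of the source and Section \ref{sec-finite} the computation for finite times. We prove (i) and (ii) in Section \ref{sec-large}, and the other statements in Section \ref{sec-unique}. Appendix \ref{app} gathers what we use about wave packets.

\section{Uniform estimates of the source term}\label{sec-source}

The constants of this section do not depend on $\G$, $A$, $\al$ or $h\in]0,1]$. We fix a smooth real potential $V$ such that $|V|\leq E_0/2$ on $\R^n$ and $V=V_1$ outside a ball. With $\nr\cdot$ the norm of $L^2(\R^n)$, we set
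\[
\nr v_h=\nr v+h^{-1}\nr{(-h^2\Delta+V-E_0)v},\qquad v^*(x)^2=h^{-n}\int\jp{\frac{x-y}h}^{-n-1}|v(y)|^2\,dy.
\]
The values of $v^*$ at two points at distance at most $h$ are comparable.

A unit vector $e$ defines a partial order on $\R^n$: $x\preceq y$ if $|y-x|\leq\sqrt2\innp e{y-x}$. We call \emph{$e$-chain} a finite set which is totally ordered.

\begin{lemma}\label{lem-trace}
There exist $\e_0,C>0$ with the following property. Let $e$ be a unit vector, and let $v\in L^2$ be such that $\hat v(\xi/h)$ is supported in $\{|\xi|\leq3\sqrt{E_0},\ \dist(\xi,\R e)\leq\e_0\}$. Let $Z$ be a finite $h$-separated set with weights $\nu_z\geq0$, such that every $e$-chain in $Z$ has total weight at most $H$. Then
\[
\sum_{z\in Z}\nu_z\,v^*(z)^2\leq CHh^{1-n}\nr v_h^2.
\]
\end{lemma}

\begin{proof}
$\bullet$ We use coordinates $(x',x_n)$ with $x_n=\innp ex$. Let $J$ be the supremum of $\int|v(x',\varphi(x'))|^2dx'$ over all $1$-Lipschitz functions $\varphi$. It is finite since $v$ belongs to every Sobolev space. With $f=h^{-1}(h^2\Delta+E_0-V)v$ we have Rellich's identity
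\begin{multline*}
2\Re(f\,h\partial_n\bar v)-|v|^2\partial_nV\\
=2\divg'\Re(h\nabla'v\,h\partial_n\bar v)+\partial_n\big(|h\partial_nv|^2-|h\nabla'v|^2+(E_0-V)|v|^2\big).
\end{multline*}
We integrate it over $\{x_n<\varphi(x')\}$. Since $|\nabla\varphi|\leq1$ and $\nr{h\partial_nv}\leq C\nr v$, this gives
\[
\int\Big(\frac{E_0}2|v|^2-2|h\nabla'v|^2\Big)(x',\varphi(x'))\,dx'\leq C\nr v_h^2.
\]
Now $h\nabla'v$ is the convolution of $v$, in the variable $x'$, with a kernel of $L^1$ norm at most $C\e_0$. Our class of graphs is invariant under translations, so the integral of $|h\nabla'v|^2$ above is at most $C\e_0^2J$. For $\e_0$ small we obtain $J\leq C\nr v_h^2$. For the same reason, $\int v^*(x',\varphi(x'))^2dx'\leq CJ$.

$\bullet$ Let $Z'\subset Z$ be an antichain, that is, a set of pairwise incomparable points. It lies on a $1$-Lipschitz graph, and the balls $B(z',h/3)\subset\R^{n-1}$ for $z\in Z'$ are disjoint. Above such a ball the graph stays within distance $h$ of $z$. Hence
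\begin{equation}\label{anti}
\sum_{z\in Z'}v^*(z)^2\leq Ch^{1-n}\nr v_h^2.
\end{equation}

$\bullet$ Let $H_z$ be the largest weight of a chain in $Z$ whose greatest element is $z$, and let $I_z=]H_z-\nu_z,H_z]\subset[0,H]$. If $z\preceq\tilde z$ and $z\neq\tilde z$, then $H_{\tilde z}-\nu_{\tilde z}\geq H_z$, so $I_z\cap I_{\tilde z}=\emptyset$. Thus $\{z:s\in I_z\}$ is an antichain for every $s$. We apply \eqref{anti} to it and integrate over $s\in[0,H]$.
\end{proof}

We now split the amplitude. Fix $\e_1\in]0,\frac14]$ with $12\sqrt{E_0}\,\e_1\leq\e_0$. Given a $d$-dimensional subspace $\Pi$, let $\pi$ and $\pi^\perp$ be the orthogonal projections on $\Pi$ and $\Pi^\perp$. We say that $T_z\G$ is close to $\Pi$ if $|\pi^\perp Y|<\e_1|\pi Y|$ for all non-zero $Y\in T_z\G$. In this case the projection $\xi_z^T$ of any $\xi\in\R^n$ on $T_z\G$ satisfies
\begin{equation}\label{close}
2|\xi_z^T|\geq|\pi\xi|-\e_1|\xi|,
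\end{equation}
as one sees by pairing $\xi$ with the vector $Y\in T_z\G$ such that $\pi Y=\pi\xi$.

Let $(\psi_\Pi)$ be a finite smooth partition of unity on the Grassmannian, with $\psi_\Pi$ supported in the set of planes close to $\Pi$. Let $\chi\in C_0^\infty(Q_0,[0,1])$ satisfy $\sum_\al\chi(\cdot-\al)=1$. We set
\[
A_\al(z)=\chi(z-\al)A(z),\qquad A_{\al,\Pi}(z)=\psi_\Pi(T_z\G)A_\al(z),
\]
and we denote by $S_h^\al$ and $S_h^{\al,\Pi}$ the corresponding sources \eqref{source}. The differential of $z\mapsto T_z\G$ is $O(\nr{\II_z})$, so
\begin{equation}\label{piece}
\big(|A_{\al,\Pi}|+\nr{dA_{\al,\Pi}}+|A_{\al,\Pi}|\,\nr{\II}\big)\sg\leq C\mm_\al.
\end{equation}

\begin{lemma}\label{lem-chain}
Let $a=|A_{\al,\Pi}|$ and $\nu=a\,\sg$. The set $\{a>0\}$ has a Borel partition $(\G_j)_{j\geq1}=(\G_{\al,\Pi,j})_{j\geq1}$ such that
\begin{equation}\label{mass}
\nu(\G_j)\leq C2^{-j/2}M_\al
\end{equation}
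and such that, for every unit vector $e\in\Pi^\perp$, every $e$-chain $Z\subset\G_j$ and every $s\in]0,1]$,
\begin{equation}\label{width}
\nu(Z_s)\leq CjK_\al s^d\qquad\text{and}\qquad\sum_{z\in Z}a(z)\leq CjK_\al.
\end{equation}
Here $Z_s=\bigcup_{z\in Z}B(z,s)$.
\end{lemma}

\begin{proof}
If $d=0$ we take $\G_1=\{a>0\}$. Assume that $d\geq1$.

$\bullet$ For $l\geq1$, let $F_l$ be the set of $z\in\{a>0\}$ such that
\[
\mm_\al\big(B(z,36\cdot2^{-l})\big)>2^{l/2}\,\nu\big(B(z,2^{-l})\big).
\]
We cover $F_l$ by the balls of radius $2^{-l}$ centered at a maximal $2^{-l}$-separated subset. The balls $36$ times larger have bounded overlap, so $\nu(F_l)\leq C2^{-l/2}M_\al$. If $a(z)>0$, then $s^{-d}\nu(B(z,s))$ has a positive limit as $s\to0$, and $z$ belongs to finitely many $F_l$. We put $z$ in $\G_j$ if $j$ is the least positive integer such that $z\notin F_l$ for all $l>j$. Then $\G_j\subset F_j$ for $j\geq2$, which gives \eqref{mass}.

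$\bullet$ Let $Z\subset\G_j$ be a non-empty $e$-chain. There is a smooth curve $\gamma:\R\to\Pi$ with $|\gamma'|\leq2$ and $\gamma(\innp ez)=\pi z$ for $z\in Z$. We set
\[
y(x)=\pi x-\gamma(\innp ex),\qquad f(x)=\max\big(|y(x)|,\ \dist(\pi^\perp x,\pi^\perp Z)\big).
\]
Then $\frac14\dist(x,Z)\leq f(x)\leq3\dist(x,Z)$.

We work on the open subset of $\G$ where $T_z\G$ is close to $\Pi$, which contains $\supp a$. Tangent vectors satisfy $|dy(Y)-\pi Y|\leq\frac12|\pi Y|$ there. So $y$ is a local diffeomorphism from this set to $\Pi$, and the pull-back $\tilde\sigma$ of Lebesgue measure is comparable to $\sg$. Let $\Xc$ be the tangent vector field defined by $dy(\Xc)=y$. Its divergence with respect to $\tilde\sigma$ is $d$, and we have $|\Xc|\leq3|y|$ and $|\pi^\perp\Xc|\leq\frac12|y|$. Each of the two functions defining $f$ therefore has derivative at most $|y|$ along $\Xc$, so that $\Xc f\leq f$ almost everywhere.

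Let $\zeta$ be smooth and non-increasing, equal to $1$ on $[0,3]$ and to $0$ on $[4,\infty[$. We set
\[
\Theta(s)=s^{-d}\int a\,\zeta(f/s)\,d\tilde\sigma,\qquad\text{so that}\quad\nu(Z_s)\leq Cs^d\Theta(s).
\]
The divergence theorem for the compactly supported Lipschitz field $a\,\zeta(f/s)\Xc$ gives
\[
s^{d+1}\Theta'(s)=\int(\Xc a)\,\zeta(f/s)\,d\tilde\sigma+\int a\,\zeta'(f/s)\frac{\Xc f-f}s\,d\tilde\sigma.
\]
The last integral is non-negative. With \eqref{piece} we obtain
\begin{equation}\label{mono}
\Theta'(s)\geq-Cs^{-d}\,\mm_\al(Z_{16s}).
\end{equation}

$\bullet$ Since $Z$ is a chain in $Q_\al$, the set $Z_{16s}$ is covered by $C/s$ balls of radius $s$. Hence $\Theta'(s)\geq-CK_\al/s$. As $\Theta(1)\leq CK_\al$, we get $\Theta(s)\leq CjK_\al$ for $s\in[2^{-j},1]$.

Now let $s\leq2^{-j}$, and let $l>j$ be such that $2^{-l}<s\leq2^{1-l}$. A point $z\in Z$ is not in $F_l$, so $\mm_\al(B(z,18s))\leq(2/s)^{1/2}\nu(B(z,s))$. Summing over a maximal $2s$-separated subset of $Z$, we find $\mm_\al(Z_{16s})\leq(2/s)^{1/2}\nu(Z_s)$. Then \eqref{mono} becomes $\Theta'(s)\geq-Cs^{-1/2}\Theta(s)$, and Gronwall's lemma gives $\Theta(s)\leq C\Theta(2^{-j})$. This proves the first inequality in \eqref{width}. The second is its limit as $s\to0$.
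\end{proof}

We can now gain the missing factor $\sqrt h$.

\begin{proposition}\label{prop-source}
For all $\al\in\Z^n$ and $v\in H^2(\R^n)$,
\[
\nr{S_h^\al}\leq C\sqrt h\,(M_\al K_\al)^{1/2}\qquad\text{and}\qquad|\innp{S_h^\al}v|\leq Ch\,(M_\al K_\al)^{1/2}\nr v_h.
\]
\end{proposition}

\begin{proof}
$\bullet$ It is enough to consider $S_h^{\al,\Pi}$. The function $\int\jp{(x-z)/h}^{-n-1}d\mm_\al(z)$ is $O(h^nM_\al)$ in $L^1$ and $O(h^dK_\al)$ in $L^\infty$. Therefore
\begin{equation}\label{basic}
\Big\Vert h^{\frac{1-n-d}2}\int\jp{\frac{x-z}h}^{-n-1}d\mm_\al(z)\Big\Vert\leq C\sqrt h\,(M_\al K_\al)^{1/2},
\end{equation}
which gives the first estimate.

$\bullet$ We choose a finite smooth partition of unity $1=\vartheta_\infty+\vartheta_T+\sum_e\vartheta_e$ in the variable $\xi$, where the $e$ are unit vectors of $\Pi^\perp$. The function $\vartheta_\infty$ vanishes for $|\xi|\leq2\sqrt{E_0}$, and the other ones vanish for $|\xi|\geq3\sqrt{E_0}$. Moreover $|\pi\xi|\geq\e_0/2$ on $\supp\vartheta_T$, and $\dist(\xi,\R e)\leq\e_0$ on $\supp\vartheta_e$. Each of these functions satisfies $\nr{\vartheta(hD)v}_h\leq C\nr v_h$, because $[\vartheta(hD),V]=O(h)$. Since $|\xi|^2+V-E_0\geq E_0$ on $\supp\vartheta_\infty$, we have $\nr{\vartheta_\infty(hD)v}\leq Ch\nr v_h$, and this part of $v$ is handled by the first estimate.

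$\bullet$ For $\vartheta_T$ we integrate by parts as in \cite[Proposition 2.3]{Roy15}. By \eqref{close} we have $|\xi_z^T|\geq\e_0/8$ for $\xi\in\supp\vartheta_T$ and $z\in\supp A_{\al,\Pi}$, and
\[
\int_\G A_{\al,\Pi}\,e^{-\frac ih\innp z\xi}\,d\sg=-ih\int_\G\divg\Big(A_{\al,\Pi}\frac{\xi^T_z}{|\xi^T_z|^2}\Big)e^{-\frac ih\innp z\xi}\,d\sg.
\]
The divergence and all its derivatives in $\xi$ are $O(\nr{dA_{\al,\Pi}}+|A_{\al,\Pi}|\,\nr{\II})$. Inverting the Fourier transform and using \eqref{piece}, we see that $\vartheta_T(hD)S_h^{\al,\Pi}$ is bounded pointwise by $Ch$ times the function in \eqref{basic}. Its norm is thus at most $Ch^{3/2}(M_\al K_\al)^{1/2}$.

$\bullet$ It remains to treat $v_e=\vartheta_e(hD)v$. Let $Z$ be a maximal $h$-separated subset of $\G_j$, with the weights $\nu_z=\nu(B(z,h))$. These balls have bounded overlap, so by \eqref{width} we can apply Lemma \ref{lem-trace} with $H=CjK_\al h^d$. This gives
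\[
\int_{\G_j}(v_e^*)^2\,d\nu\leq CjK_\al h^{d+1-n}\nr v_h^2.
\]
We have $|\innp{S((\cdot-z)/h)}{v_e}|\leq Ch^nv_e^*(z)$. Then \eqref{mass} and the Cauchy--Schwarz inequality yield
\[
|\innp{S_h^{\al,\Pi}}{v_e}|\leq Ch^{\frac{1+n-d}2}\sum_j\int_{\G_j}v_e^*\,d\nu\leq Ch\sum_j\big(j2^{-j/2}M_\al K_\al\big)^{1/2}\nr v_h.\qedhere
\]
\end{proof}

\section{Contribution of finite times}\label{sec-finite}

We begin with two geometric facts.

\begin{lemma}\label{lem-geom}
The Jacobian of $\iota$, from $dt\,d\lambda$ to $\Hn$, is $|\Dc|$. Thus for measurable $F\geq0$,
\begin{equation}\label{area}
\int\sum_{(t,\om)\in\iota^{-1}(w)}\frac{F(t,\om)}{|\Dc(t,\om)|}\,d\Hn(w)=\iint F\,dt\,d\lambda.
\end{equation}
Moreover there is a flow-invariant set $\mathcal E$, with $\Hn(\mathcal E)=\lambda(\mathcal E\cap\NE)=0$, such that for $w\in\iota(\R\times\NE)\setminus\mathcal E$ all the points of $\iota^{-1}(w)$ have $\xi\neq0$, and $d\iota$ has the same range $L_w$ at all these points.
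\end{lemma}

\begin{proof}
$\bullet$ Let $(\sA,\sB)$ be the matrix of $d\iota$ in some basis. Its range is Lagrangian, so $\sZ=\sA-i\sB$ satisfies $\sZ^*\sZ={}^t\sA\sA+{}^t\sB\sB$. Hence the Jacobian is $|\det\sZ|$ divided by the volume of the basis, and it suffices to consider $t=0$.

Let $e_0=\xi/|\xi|$, let $e_1,\dots,e_d$ be an orthonormal basis of $T_z\G$, and complete these vectors into an orthonormal basis of $\R^n$ with vectors $f_l$. The vectors $(0,f_l)$ and
\[
\Big(e_j,\ -\sum_{m=1}^d\innp\xi{\II_z(e_j,e_m)}e_m-\frac{\innp{\nabla V_1(z)}{e_j}}{2|\xi|}e_0\Big),\qquad1\leq j\leq d,
\]
form a basis of $T_\om\NE$ of volume $(2|\xi|)^{-1}$. We add to it $\partial_t$, whose image is $H_p$. The matrix of $\sZ(0,\om)$ is then block triangular. One diagonal block is $-i\,\mathrm{Id}$. The other one becomes the matrix of $\qq_\om$ when its $e_0$-row is multiplied by $2|\xi|$. So the Jacobian is $|\det\qq_\om|$, and \eqref{area} is the area formula.

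$\bullet$ Near a point where two $n$-dimensional submanifolds meet with different tangent spaces, their intersection lies in a submanifold of dimension $n-1$. The set $\mathcal E$ of points where one of the two required properties fails is therefore $\Hn$-negligible. It is invariant under the flow, so $\lambda(\mathcal E\cap\NE)=0$ by \eqref{area}.
\end{proof}

In the rest of this section $A$ is compactly supported. We set $U_h(t)=e^{-\frac{it}h(H_h-E_h)}$ and
\begin{equation}\label{uT}
u_h^T=\frac ih\int_0^TU_h(t)S_h\,dt,\qquad\text{so that}\quad(H_h-E_h)u_h^T=S_h-U_h(T)S_h.
\end{equation}
The notation $\Tc_w$, $W(Y)$, $g_0$, $\Opa$ and $\Mc(t,w)$ is that of Appendix \ref{app}.

For small $\e_2>0$, the restriction of $p$ to $N\G$ has no critical point on the compact set
\[
\Kc=\{(z,\xi)\in N\G:z\in\supp A,\ |p(z,\xi)-E_0|\leq2\e_2\}.
\]
Decreasing $\e_2$, we find a compact set $\Kc_0\subset\NE$ and a Lipschitz map $\jmath$ on $\Kc_0\times[-2\e_2,2\e_2]$ whose range contains $\Kc$, with $\jmath(\om,0)=\om$ and $p(\jmath(\om,s))=E_0+s$. We set
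\[
\Kc^T=\bigcup_{0\leq t\leq T}\phi^t(\Kc),\qquad\Lambda_T=\iota([0,T]\times\Kc_0).
\]
The next two statements are uniform for $T$ in a bounded interval, $g$ in a bounded subset of $\Sc$, and $w$ in a compact subset $\mathcal W$ of $\{|p-E_0|\leq\e_2\}$. The integer $N$ is arbitrary. (If $\Kc$ is empty, the proofs give $O(h^\infty)$ instead.)

\begin{lemma}\label{lem-S}
We have $|\innp{S_h}{\Tc_wg}|\leq Ch^{\frac12+\frac n4}\langle\dist(w,\Kc)/\sqrt h\rangle^{-N}$. For $\om=(z,\xi)\in\NE$, we have in $\Sc'$
\[
h^{-\frac12-\frac n4}\Tc_\om^*S_h\xrightarrow[h\to0]{}F_\om:=A(z)\hat S(\xi)\,e^{-\frac i2\innp\xi{\II_z(y,y)}}\,\delta_{T_z\G}(y),
\]
where $\delta_{T_z\G}$ is the Lebesgue measure of $T_z\G$.
\end{lemma}

\begin{proof}
For $w=(x,\xi)$ we have
\[
h^{-\frac12-\frac n4}\innp{S_h}{\Tc_wg}=h^{-\frac d2}\int_\G A(z')\,e^{-\frac ih\innp\xi{z'-x}}\,\tilde g\Big(\frac{z'-x}{\sqrt h}\Big)d\sg(z'),
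\]
where $\tilde g(y)=\int S(v)e^{-i\innp\xi v}\,\overline{g(y+\sqrt hv)}\,dv$ is bounded in $\Sc$ and tends to $\hat S(\xi)\bar g$. Let $\zeta=\xi_{z'}^T/\sqrt h$. The exponential is invariant under $\jp\zeta^{-2}(1+i\zeta\cdot\sqrt h\nabla_{z'})$, and $(\sqrt h\nabla_{z'})^m\zeta$ is bounded for $m\geq1$. So each integration by parts gains a factor $\jp\zeta^{-1}$. The estimate follows, since $\dist(w,\Kc)\leq C(|z'-x|+|\xi_{z'}^T|)$ for all $z'\in\supp A$.

For $w=\om$ we write $z'=z+\sqrt hy+\frac h2\II_z(y,y)+O(h^{3/2}|y|^3)$ with $y\in T_z\G$, and we use dominated convergence.
\end{proof}

\begin{proposition}\label{prop-tight}
We have
\begin{equation}\label{point}
|\innp{u_h^T}{\Tc_wg}|\leq Ch^{\frac n4}\jp{\frac{p(w)-E_0}{\sqrt h}}^{-1}\jp{\frac{\dist(w,\Kc^T)}{\sqrt h}}^{-N},
\end{equation}
and for all $r\geq0$,
\begin{equation}\label{tight}
h^{-n}\int_{\mathcal W\cap\{\dist(w,\Lambda_T)\geq r\sqrt h\}}|\innp{u_h^T}{\Tc_wg_0}|^2\,dw\leq C\jp r^{-1}.
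\end{equation}
\end{proposition}

\begin{proof}
$\bullet$ Lemmas \ref{lem-S} and \ref{lem-prop} give
\begin{equation}\label{US}
|\innp{U_h(t)S_h}{\Tc_wg}|\leq Ch^{\frac12+\frac n4}\jp{\dist(\phi^{-t}(w),\Kc)/\sqrt h}^{-N-2}.
\end{equation}
The set $\Kc$ is a finite union of compact subsets of hypersurfaces transverse to $H_p$. Hence
\[
\int_0^T\jp{\dist(\phi^{-t}(w),\Kc)/\sqrt h}^{-2}dt\leq C\sqrt h,
\]
and we obtain \eqref{point} without the factor involving $p(w)-E_0$. Next we write $(H_h^*-\bar E_h)\Tc_wg=(p(w)-E_0)\Tc_wg+\sqrt h\,\Tc_wg'$, with $g'$ bounded in $\Sc$. By \eqref{uT},
\[
(p(w)-E_0)\innp{u_h^T}{\Tc_wg}=\innp{S_h-U_h(T)S_h}{\Tc_wg}-\sqrt h\innp{u_h^T}{\Tc_wg'}.
\]
The right-hand side is $O\big(h^{\frac12+\frac n4}\langle\dist(w,\Kc^T)/\sqrt h\rangle^{-N}\big)$, which proves \eqref{point}.

$\bullet$ Consider the part of $\mathcal W$ where the two brackets in \eqref{point} have sizes $2^j$ and $2^l$ respectively. It lies within distance $C2^l\sqrt h$ of the set of points $\phi^t(\jmath(\om,s))$ with $t\in[0,T]$ and $|s|\leq C(2^j+2^l)\sqrt h$. That set is covered by $C(2^j+2^l)h^{-n/2}$ balls of radius $\sqrt h$. So our region has volume at most $C(2^j+2^l)2^{2nl}h^{n/2}$, and it lies within distance $C(2^j+2^l)\sqrt h$ of $\Lambda_T$. For large $N$ its contribution to \eqref{tight} is $O(2^{-j-l})$, and it vanishes unless $2^j+2^l\geq r/C$. We sum over $j$ and $l$.
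\end{proof}

We now look at $u_h^T$ at scale $\sqrt h$ around a point of a ray.

\begin{proposition}\label{prop-blow}
Let $w\in\iota(\R\times\NE)$ lie outside the $\Hn$-negligible set $\mathcal E\cup\NE\cup\phi^T(\NE)$. Then, in $\Sc'$,
\[
h^{-\frac n4}\Tc_w^*u_h^T=\sum_{(t,\om)\in\iota^{-1}(w),\ 0<t<T}e^{\frac ih\Phi(t,\om)}G_{t,\om}+o(1).
\]
The sum has finitely many non-zero terms, each $G_{t,\om}$ is invariant under $W(Y)$ for $Y\in L_w$, and $\innp{G_{t,\om}}{g_0}=i(2\pi)^{n/2}\beta(t,\om)$.
\end{proposition}

\begin{proof}
$\bullet$ By transversality there are finitely many $t\in[0,T]$ such that $\om=\phi^{-t}(w)\in\Kc$. They belong to $]0,T[$, and near each of them $\dist(\phi^{-s}(w),\Kc)\geq|s-t|/C$. By \eqref{US}, only their neighborhoods contribute. There we put $s=t+\sqrt h\tau$, and dominated convergence applies in $\tau$. With $w'=\phi^{-\sqrt h\tau}(\om)$, Lemma \ref{lem-prop} gives
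\[
\Tc_w^*U_h(s)S_h=e^{\frac ih(\Phi(s,w')+s(E_h-E_0))}\,\Mc_h(s,w')\,(\Tc_{w'}^*\Tc_\om)\,\Tc_\om^*S_h.
\]
The difference $\Phi(s,w')-\Phi(t,\om)$ is the integral of $\xi\,dx$ along the trajectory from $w'$ to $\om$. By the trapezoidal rule it cancels the phase in \eqref{TT}, up to $O(h^{3/2})$ for fixed $\tau$. Moreover $(\om-w')/\sqrt h\to\tau H_p(\om)$. With Lemma \ref{lem-S} we obtain the expansion, where
\[
G_{t,\om}=\eta(t,\om)\Mc(t,\om)G_\om,\qquad G_\om=i\int_\R W(\tau H_p(\om))F_\om\,d\tau.
\]

$\bullet$ The space $T_\om N\G$ consists of the $(a,\zeta)\in T_z\G\times\R^n$ such that $\innp\zeta y=-\innp\xi{\II_z(a,y)}$ for all $y\in T_z\G$. Hence $F_\om$ is invariant under $W(Y)$ for $Y\in T_\om N\G$. If $Y\in T_\om\NE$, then $W(Y)$ also commutes with $W(\tau H_p)$. So $G_\om$ is invariant under $W(Y)$ for $Y$ in $\R H_p\oplus T_\om\NE$, which is the range of $d\iota(0,\om)$. Finally
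\[
W(-\tau H_p)g_0(y)=e^{i\tau\innp{\nabla V_1(z)}{y+\tau\xi}}g_0(y+2\tau\xi),
\]
and therefore $\innp{G_\om}{g_0}=iA(z)\hat S(\xi)\int e^{-\qq_\om/2}=i(2\pi)^{n/2}\beta(0,\om)$. Lemma \ref{lem-lin} carries these two properties to time $t$.
\end{proof}

Let $\Psi_k^T$ be the sum \eqref{muk} restricted to $t<T$. It is bounded uniformly in $k$, and it vanishes outside $\Lambda_T$.

\begin{proposition}\label{prop-finite}
The family $(u_h^T)$ is bounded in $L^2_{\rm loc}$, uniformly for bounded $T$. For $T>0$ and $q\in C_0^\infty(\R^{2n})$,
\[
\innp{\Opw(q)u_h^T}{u_h^T}=\int q\,|\Psi_{1/h}^T|^2\,d\Hn+o(1).
\]
\end{proposition}

\begin{proof}
$\bullet$ Since $\nr{S_h}=O(\sqrt h)$, \eqref{uT} gives $\nr{u_h^T}=O(h^{-1/2})$ and $\nr{(P_h-E_0)u_h^T}=O(\sqrt h)$. By ellipticity, $\Opw(a)u_h^T=O(\sqrt h)$ if $a\in C_b^\infty(\R^{2n})$ is compactly supported in $x$ and vanishes near $p^{-1}(E_0)$. If $q$ is supported in $\{|p-E_0|\leq\e_2\}$, then $\Opw(q)u_h^T=\Opa(q)u_h^T+O(\sqrt h)$ is bounded, by \eqref{tight} with $r=0$. This proves the first statement.

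Both quantizations are pseudo-local. We may therefore assume that $q$ is supported in $\{|p-E_0|\leq\e_2\}$ and study
\[
I_h=\innp{\Opa(q)u_h^T}{u_h^T}=c_nh^{-\frac n2}\int q\,B_h\,dw,\qquad B_h(w)=h^{-\frac n2}|\innp{u_h^T}{\Tc_wg_0}|^2.
\]
By \eqref{point}, $qB_h$ is uniformly bounded.

$\bullet$ Let $\psi\in C_0^\infty(\R\times\NE,[0,1])$ be equal to $1$ near $[0,T]\times\Kc_0$. We write $m=(t,\om)$, $dm=dt\,d\lambda$, and
\[
\Omega_h(w)=(\pi h)^{-\frac n2}\int\psi(m)\,e^{-|w-\iota(m)|^2/h}\,dm,\qquad\Omega(w)=\sum_{m\in\iota^{-1}(w)}\frac{\psi(m)}{|\Dc(m)|}.
\]
For $\e>0$, let $I_{h,\e}$ be obtained by inserting the factor $\Omega_h/(\Omega_h+\e)$ in the integral $I_h$. For each $r$, the function $\Omega_h$ has a positive lower bound independent of $h$ on $\{\dist(w,\Lambda_T)\leq r\sqrt h\}$. By \eqref{tight}, $I_h-I_{h,\e}$ thus tends to $0$ with $\e$, uniformly in $h$. On the other hand, Fubini's theorem gives
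\[
I_{h,\e}=c_n\pi^{-\frac n2}\int\psi(m)\int_{\R^{2n}}e^{-|Y|^2}\,\frac{qB_h}{\Omega_h+\e}\big(\iota(m)+\sqrt hY\big)\,dY\,dm.
\]

$\bullet$ For almost every $m$, Proposition \ref{prop-blow} applies at $w=\iota(m)$. Let $Y^\perp$ be the component of $Y$ orthogonal to $L_w$. Laplace's method gives $\Omega_h(w+\sqrt hY)\to\Omega(w)e^{-|Y^\perp|^2}$, while \eqref{TT} and Lemma \ref{lem-lin} give
\[
B_h(w+\sqrt hY)=(2\pi)^n|\Psi_{1/h}^T(w)|^2e^{-|Y^\perp|^2}+o(1).
\]
We use dominated convergence, integrate along $L_w$ and apply \eqref{area}. Since $c_n=(2\pi)^{-n}\pi^{-n/2}$, we obtain
\[
I_{h,\e}=\int q\,|\Psi_{1/h}^T|^2\Big(\pi^{-\frac n2}\int_{\R^n}\frac{\Omega\,e^{-2|y|^2}}{\Omega\,e^{-|y|^2}+\e}\,dy\Big)d\Hn+o(1).
\]
As $\e\to0$ the parenthesis increases to $1$ almost everywhere on $\Lambda_T$, and the result follows.
\end{proof}

\section{Control of large times and of distant rays}\label{sec-large}

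We come back to a general amplitude. The first proposition contains part (i) of Theorem \ref{main}.

\begin{proposition}\label{prop-bound}
There exists $C$ such that for all $I\subset\Z^n$ and $h\leq h_0$, the source $S_h^I=\sum_{\al\in I}S_h^\al$ satisfies
\[
h^{-1}\nr{S_h^I}_\delta^2+\nr{R_hS_h^I}_{-\delta}^2\leq C\sum_{\al\in I}\jp\al^{2\delta}M_\al K_\al.
\]
\end{proposition}

\begin{proof}
$\bullet$ Let $\theta\in C_0^\infty(\R^n,[0,1])$ be equal to $1$ near $\overline{Q_0}$, let $\theta_\al=\theta(\cdot-\al)$, and fix $N>n+\delta$. Since $S\in\Sc$ and $M_\al\leq CK_\al$, we have
\begin{equation}\label{tail}
|(1-\theta_\al)S_h^\al(x)|\leq Ch^2(M_\al K_\al)^{1/2}\jp{x-\al}^{-2N}.
\end{equation}
For any function $F$ we also have
\begin{equation}\label{sum}
\sum_\al\jp\al^{-2\delta}\nr{\jp{x-\al}^{-N}F}^2\leq C\nr F_{-\delta}^2.
\end{equation}
Proposition \ref{prop-source} and \eqref{tail} give $|\innp{S_h^\al}F|\leq C(hM_\al K_\al)^{1/2}\nr{\jp{x-\al}^{-N}F}$. The estimate of $S_h^I$ follows from \eqref{sum} by duality.

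$\bullet$ We claim that for $v\in H^2_{\rm loc}$,
\[
|\innp{S_h^\al}{\theta_\al v}|\leq C(M_\al K_\al)^{1/2}\big(h\nr{\theta_\al v}+\nr{(P_h-E_0)\theta_\al v}\big).
\]
For all but finitely many $\al$ we have $V=V_1$ on $\supp\theta_\al$, and this is Proposition \ref{prop-source}. For each of the other $\al$ with $A_\al\neq0$, we form $u_h^T$ with the amplitude $A_\al$. By \eqref{uT},
\[
S_h^\al=(H_h-E_h)\int_0^1u_h^T\,dT-ihu_h^1,
\]
and the claim follows from the local bound of Proposition \ref{prop-finite}. Combining it with \eqref{tail} and the interior elliptic estimate for $h\nabla v$, we get
\[
|\innp{S_h^\al}v|\leq C(M_\al K_\al)^{1/2}\nr{\jp{x-\al}^{-N}F},\qquad F=h|v|+|(P_h-E_0)v|.
\]

$\bullet$ Let $f\in L^{2,\delta}$ and $v=R_h^*f$. Then $(H_h^*-\bar E_h)v=f$ in the sense of distributions, and $h\nr v_{-\delta}\leq C\nr f_\delta$ by \eqref{res}. Hence $\nr F_{-\delta}\leq C\nr f_\delta$. Since $\innp{R_hS_h^I}f=\sum_{\al\in I}\innp{S_h^\al}v$, we conclude with \eqref{sum}.
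\end{proof}

For large times we adapt the argument of \cite{Roy10,Roy14}. It uses the following three known results, which hold under \eqref{decV} and \eqref{damp}.
\begin{enumerate}[(1)]
\item \emph{Damping} \cite[Proposition 2.5]{Roy14}. For every $R$ there exist $c_0,C>0$ such that, if $p(w)=E_0$, $t\geq0$, $|X(0,w)|\leq R$ and $|X(t,w)|\leq R$, then
\begin{equation}\label{amort}
\int_0^tV_2(X(s,w))\,ds\geq c_0t-C.
\end{equation}
\item \emph{Incoming region} (\cite{RT,Roy14}, see \cite[Proposition 2.5]{Roy15}). Given $\theta\in C_0^\infty(\R^n)$, if $R$ is large enough and $q\in C_0^\infty$ is supported in $\{|x|>R,\ 4|\xi|^2>E_0,\ \innp x\xi<0\}$, then $\Opw(q)R_h\theta=O(h^\infty)$ from $L^2$ to $L^{2,-\delta}$.
\item \emph{Egorov's theorem} \cite[Theorem 7.2]{Roy14}. For $a\in C_0^\infty(\R^{2n})$ and fixed $T\geq0$, we have on $L^2$
\[
U_h(T)^*\Opw(a)U_h(T)=\Opw\big(|\eta(T,\cdot)|^2\,a\circ\phi^T\big)+o(1).
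\]
\end{enumerate}
Below, $R$ is always so large that $\partial_t^2|X|^2\geq4E_0$ on trajectories of energy $E_0$ as long as $|X|\geq R$. The times at which such a trajectory satisfies $|X|\leq R$ then form an interval. If this interval is not empty, at a time at distance $s>0$ from it we have
\begin{equation}\label{escape}
|X|^2\geq R^2+2E_0s^2.
\end{equation}

\begin{proposition}\label{prop-large}
Assume that $A$ is compactly supported and let $q\in C_0^\infty(\R^{2n})$. There exist $c_0,C>0$ such that for all $T>0$,
\[
\limsup_{h\to0}\big|\innp{\Opw(q)u_h}{u_h}-\innp{\Opw(q)u_h^T}{u_h^T}\big|\leq Ce^{-c_0T}.
\]
\end{proposition}

\begin{proof}
If $\tilde q\in C_0^\infty$ equals $1$ near $\supp q$, then $\innp{\Opw(q)v}v=\innp{\Opw(q)v}{\Opw(\tilde q)v}+O(h^\infty)$ for $v=u_h$ and $v=u_h^T$. By Proposition \ref{prop-bound} it is enough to prove, for every $q$, that
\[
\limsup_{h\to0}\nr{\Opw(q)(u_h-u_h^T)}\leq Ce^{-c_0T}.
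\]

Let $\theta\in C_0^\infty(\R^n)$ be equal to $1$ near the projection of $\phi^{-T}(\supp q)$. By \eqref{AW} and Lemma \ref{lem-prop}, the operator $\Opa(q)U_h(T)(1-\theta)\jp x^\delta$ is $O(h^\infty)$ on $L^2$. We apply $\Opa(q)$ to the identity
\[
\big(1-e^{-\e T/h}U_h(T)\big)(H_h-E_h-i\e)^{-1}S_h=\frac ih\int_0^Te^{-\e t/h}U_h(t)S_h\,dt,
\]
let $\e\to0^+$, and return to the Weyl quantization. This gives
\[
\Opw(q)(u_h-u_h^T)=\Opw(q)U_h(T)\theta u_h+O(\sqrt h).
\]
Choose a sequence of $h$ which realizes the upper limit and along which $u_h$ has a semiclassical measure $\tilde\mu$. By (3), the square of the upper limit is
\[
\int|q\circ\phi^T|^2\,|\eta(T,\cdot)|^2\,d\tilde\mu.
\]
The measure $\tilde\mu$ is supported in $p^{-1}(E_0)$. Since $S_h=O(h^\infty)$ in $L^{2,\delta}$ outside a compact set, (2) shows that $\tilde\mu$ vanishes on $\{|x|>R,\ \innp x\xi<0\}$ for some $R$ independent of $T$. We may assume that $\supp q\subset\{|x|<R\}$. Trajectories starting from $\{|x|>R,\ \innp x\xi\geq0\}$ then never meet $\supp q$, so only $\{|x|\leq R\}$ contributes to the integral. Its mass is bounded independently of $T$ by Proposition \ref{prop-bound}, and we conclude with \eqref{amort}.
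\end{proof}

A ray may cross the source normally infinitely many times, so the convergence of \eqref{muk} requires a proof. It is the classical counterpart of Proposition \ref{prop-bound}. We set
\[
\Psi^*(w)=\sum_{(t,\om)\in\iota^{-1}(w),\ t>0}|\beta(t,\om)|.
\]

\begin{proposition}\label{prop-abs}
For every $R$ we have $\int_{\{|x|\leq R\}}(\Psi^*)^2\,d\Hn<\infty$.
\end{proposition}

\begin{proof}
We may assume that $R$ is large. Let $\tau(t,\om)$ be the measure of $\{s\in[0,t]:|X(s,\om)|\leq R\}$. By \eqref{amort}, \eqref{escape} and \eqref{decV}, if $|X(t,\om)|\leq R$ then
\[
|\beta(t,\om)|\leq C|A(z)|\,e^{-c_0\tau(t,\om)}|\Dc(t,\om)|^{-1/2}.
\]
On $\{|x|\leq R\}$ we write $\Psi^*=\Psi^*_1+\Psi^*_2$, according to whether $|z|\leq R$ or $|z|>R$.

$\bullet$ In $\Psi_1^*$ we have $\tau=t$, and $\om$ lies in a compact subset of $\NE$. By transversality, the times $t$ occurring for a given $w$ are uniformly separated, so $\sum e^{-c_0t}\leq C$. Thus $(\Psi_1^*)^2\leq C\sum|A|^2e^{-c_0t}|\Dc|^{-1}$, which is integrable by \eqref{area}.

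$\bullet$ The points $\om$ occurring in $\Psi_2^*(w)$ lie on the half-trajectory which precedes the entrance in the ball. By \eqref{escape} and \eqref{decV}, $\Xi$ varies by $O(R^{-\rho})$ on this half-trajectory. Suppose that one of these points $(z,\xi)$ has $z\in\G_{\al,\Pi,j}$. By \eqref{close} we have $|\pi\xi|\leq|\xi|/4$. For large $R$, all the forward chords of the half-trajectory therefore make an angle less than $45^\circ$ with $e=\pi^\perp\xi/|\pi^\perp\xi|$. So every finite set of points $z\in\G_{\al,\Pi,j}$ occurring in $\Psi_2^*(w)$ is an $e$-chain, and by \eqref{width} the sum of $|A_{\al,\Pi}(z)|$ over all of them is at most $CjK_\al$.

By \eqref{escape} again, the sum of $\jp\al^{-2\delta}$ over the cubes $Q_\al$ met by the half-trajectory is bounded independently of $w$. With the weights $\varrho_{\al,j}=j^3\jp\al^{2\delta}K_\al$ (we discard the $\al$ with $K_\al=0$) we thus have
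\[
\sum_{\al,\Pi,j}\ \sum_{(t,\om):\,z\in\G_{\al,\Pi,j}}\varrho_{\al,j}^{-1}|A_{\al,\Pi}(z)|\leq C.
\]
Since $|A|=\sum_{\al,\Pi}|A_{\al,\Pi}|$, the Cauchy--Schwarz inequality gives
\[
\Psi_2^*(w)^2\leq C\sum_{\al,\Pi,j}\varrho_{\al,j}\sum_{(t,\om):\,z\in\G_{\al,\Pi,j}}|A_{\al,\Pi}(z)|\,\frac{e^{-2c_0\tau(t,\om)}}{|\Dc(t,\om)|}.
\]
We integrate with \eqref{area}. We have $\int_0^\infty\mathbf 1_{|X(t,\om)|\leq R}\,e^{-2c_0\tau}dt\leq C$, and on $\{|z|>R\}$ the projection of $\lambda$ is bounded by $C\sg$. By \eqref{mass}, the result is at most
\[
C\sum_{\al,j}j^32^{-j/2}\jp\al^{2\delta}K_\al M_\al<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
The statements about the series follow from Proposition \ref{prop-abs}. Let $u_{h,l}$ and $\Psi_{k,l}^T$ be associated with the amplitude $\sum_{|\al|\leq l}A_\al$. By Proposition \ref{prop-bound}, $u_{h,l}\to u_h$ in $L^{2,-\delta}$ as $l\to\infty$, uniformly in $h$. By Propositions \ref{prop-finite} and \ref{prop-large}, for each $l$,
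\[
\lim_{T\to\infty}\limsup_{h\to0}\Big|\innp{\Opw(q)u_{h,l}}{u_{h,l}}-\int q\,|\Psi_{1/h,l}^T|^2\,d\Hn\Big|=0.
\]
Finally, $\sup_k|\Psi_{k,l}^T-\Psi_k|$ is at most $\Psi^*$ and tends to $0$ almost everywhere as $l,T\to\infty$. Hence $\int q|\Psi_{k,l}^T|^2d\Hn\to\int q\,d\mu_k$ uniformly in $k$. We choose $l$ large, then $T$ large, then $h$ small.
\end{proof}

\begin{remark}\label{sharp}
Take $n=1$, $V_1=V_2=0$ and $E_h=\zeta^2$ with $\zeta=1+ih^2$. Let $\G=\{2,3,\dots\}$, $A(j)=(j\ln j)^{-1}$, and let $S\in C_0^\infty(]-1,1[)$ satisfy $\hat S(-1)\neq0$. Then \eqref{decA} holds with $\delta=\frac12$. For $x<0$ and $1/h\in2\pi\N$ we have
\[
u_h(x)=\frac i{2\zeta}\,e^{-i\zeta x/h}\,\hat S(-\zeta)\sum_{j\geq2}\frac{e^{-hj}}{j\ln j},
\]
so $(u_h)$ is not even bounded in $L^2_{\rm loc}$.
\end{remark}

\section{Uniqueness of the semiclassical measure}\label{sec-unique}

We first separate the diagonal terms of $\mu_k$ from the interference terms. For $w\in p^{-1}(E_0)$ and $(t,\om)\in\Rc$ we set
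\[
\mathcal Pq(w)=\int_0^\infty q(\phi^s(w))\,|\eta(s,w)|^2\,ds,\qquad\kappa(t,\om)=|\Dc(t,\om)|\,\beta(t,\om)\,\overline{\beta(0,\phi^t(\om))}.
\]
The function $\kappa$ is defined and non-zero $\lambda_\Rc$-almost everywhere.

\begin{proposition}\label{prop-cross}
For real $q\in C_0^\infty(\R^{2n})$ we have
\begin{equation}\label{cross}
\int q\,d\mu_k=\int q\,d\mu+2\Re\int_\Rc e^{ik\Phi}\,\kappa\;(\mathcal Pq)\circ\iota\;d\lambda_\Rc,
\end{equation}
and the integrals converge absolutely. The measure $|\kappa|\lambda_\Rc$ is finite on the preimage under $\iota$ of any compact set.
\end{proposition}

\begin{proof}
By Proposition \ref{prop-abs} we can expand $|\Psi_k|^2$ and integrate term by term. By \eqref{area} the diagonal terms give $\int q\,d\mu$. Two distinct preimages of a point can be written in a unique way as $(t+s,\om)$ and $(s,\om')$, with $(t,\om)\in\Rc$, $\om'=\phi^t(\om)$ and $s>0$. Their actions differ by $\Phi(t,\om)$.

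If $\om\notin\mathcal E$, then $d\iota(t,\om)$ and $d\iota(0,\om')$ have the same range, so
\[
\sZ(t+s,\om)\sZ(t,\om)^{-1}=\sZ(s,\om')\sZ(0,\om')^{-1}.
\]
It follows that
\[
|\Dc(t+s,\om)|\,\beta(t+s,\om)\,\overline{\beta(s,\om')}=\kappa(t,\om)\,|\eta(s,\om')|^2.
\]
We obtain \eqref{cross} by applying \eqref{area} in the variable $(t+s,\om)$. For the last statement, we choose $q\geq0$ such that $\mathcal Pq\geq1$ on the given compact set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii) and (iv)]
$\bullet$ No point of $\NE$ is an equilibrium, so $t\mapsto\Phi(t,\om)$ is strictly increasing and $\Phi>0$ on $\Rc$. The average of $e^{ik\Phi}$ over an interval of length $L$ has modulus at most $\min(1,2/(L\Phi))$. Thus (iii) follows from \eqref{cross} by dominated convergence.

$\bullet$ Assume \eqref{raj}, and let $f\in L^1(\Rc_T,\lambda_\Rc)$. The image of $f\lambda_\Rc$ under $\Phi$ has an integrable density with respect to the image of $\mathbf 1_{\Rc_T}\lambda_\Rc$. Approximating this density by trigonometric polynomials, we see that $\int fe^{ik\Phi}d\lambda_\Rc\to0$ (this is a classical property of Rajchman measures). By density the same holds for every $f\in L^1(\lambda_\Rc)$, and \eqref{cross} shows that $\mu_k\to\mu$. Notice that we have only used \eqref{raj} for large $T$.

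$\bullet$ Conversely, assume that the semiclassical measure is unique. By (ii) and compactness, $\mu_k$ converges as $k\to+\infty$, and by (iii) its limit is $\mu$. Let $q_1\in C_0^\infty(\R^{2n})$ be real and let $q=(-H_p+2V_2+2\Im\tilde E)q_1$. Then $\mathcal Pq=q_1$ on $p^{-1}(E_0)$, since the boundary term at infinity vanishes by \eqref{amort}. By \eqref{cross}, the bounded function
\[
F(k)=2\Re\int_\Rc e^{ik\Phi}\,\kappa\;q_1\circ\iota\;d\lambda_\Rc
\]
tends to $0$ as $k\to+\infty$. For $\varphi\in C_0^\infty(]0,\infty[)$ we have $\varphi(-\Phi)=0$, so
\[
\int_\Rc e^{ik\Phi}\,\varphi(\Phi)\,(q_1\circ\iota)\,\kappa\,d\lambda_\Rc=\frac1{2\pi}\int_\R\hat\varphi(k')F(k+k')\,dk'\xrightarrow[k\to+\infty]{}0.
\]
The map $(\Phi,\iota)$ is a continuous injection of the $\sigma$-compact set $\Rc$ into $]0,\infty[\times\R^{2n}$, and it sends $|\kappa|\lambda_\Rc$ to a Radon measure by Proposition \ref{prop-cross}. So the functions $\varphi(\Phi)\,q_1\circ\iota$ span a dense subspace of $L^1(|\kappa|\lambda_\Rc)$. This space contains $\mathbf 1_{\Rc_T}/\kappa$, which gives \eqref{raj}.
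\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
$\bullet$ If $\lambda_\Rc=0$, then \eqref{raj} is trivial. Assume that $V_1$ and $\G$ are analytic and that $\lambda_\Rc\neq0$. There are two disjoint open subsets of $\R\times N_*$ on which $\iota$ is an embedding, and whose images meet in a set of positive $\Hn$-measure. These images are analytic, so they have a connected open piece in common. Since $d\Phi=\iota^*(\xi\,dx)$, the difference of the two actions is constant on this piece. Hence $\Phi$ equals a constant $\Phi_0$ on a subset of positive measure of some $\Rc_T$. The mean value in $k$ of $\int_{\Rc_T}e^{ik(\Phi-\Phi_0)}d\lambda_\Rc$ is then positive, and \eqref{raj} fails.

$\bullet$ For the example we need a Rajchman measure with a very small support. We obtain it by a random construction of a classical type. For $j\geq1$ let $k_j=e^{j^2}$, and choose $Cj^3$ independent points uniformly in $[0,8j/k_j]$. For $k\geq k_j$, the expectation of the Fourier transform of their empirical measure has modulus at most $1/(4j)$. We apply Hoeffding's inequality at the $O(j^2e^{2j})$ points of a net of $[k_j,k_{j+1}]$ with mesh $k_j/(32j^2)$. If $C$ is a large integer, this provides a probability measure $\varpi_j$ on $[0,8j/k_j]$, with at most $Cj^3$ atoms, such that $|\hat\varpi_j|\leq1/j$ on $[k_j,k_{j+1}]$.

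The infinite convolution $\varpi$ of the $\varpi_j$ satisfies $\hat\varpi(k)\to0$, and in particular it has no atom. For each $j\geq2$, its support is covered by $e^{O(j\ln j)}$ intervals of length $O(e^{-j^2})$. So this support is Lebesgue negligible, and its bounded gaps $]s_i,s_i+\ell_i[$, $i\geq1$, arranged by decreasing length, satisfy $\ell_i=O(i^{-N})$ for every $N$.

$\bullet$ Let $x_i=\varpi([0,s_i])+\sum_{s_l<s_i}l^{-2}$. The intervals $]x_i,x_i+i^{-2}[$ are disjoint and contained in $I=]0,1+\pi^2/6[$. Their complement $F$ in $I$ has measure $1$. Let $\varphi\geq0$ be smooth, positive exactly on $]0,1[$, with integral $1$. We define $f\in C^\infty(\R)$ by
\[
f(0)=\min\supp\varpi,\qquad f'(x)=\sum_i\ell_i\,i^2\varphi\big(i^2(x-x_i)\big).
\]
Then $F$ is the set of critical points of $f$ in $I$. Moreover $f$ maps $]x_i,x_i+i^{-2}[$ onto the $i$-th gap, and $|F\cap[0,x_i]|=\varpi([0,s_i])$. Thus the image of $\mathbf 1_F\,dx$ under $f$ is $\varpi$.

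$\bullet$ Take $V_1=V_2=0$, $E_h=1$ and $S$ Gaussian. Let $\G\subset\R^2$ be the union of the horizontal axis and of the graph of $1+\e f$, where $\e>0$ and $\e\sup f'<1$. Let $A$ be a smooth function of the abscissa which is non-zero exactly on $I$. No chord of the graph is normal to it. So the returns are the vertical segments above $F$, run in both directions, and their action is their length. Hence $\lambda_\Rc(\Rc)=1$, while for large $T$
\[
\int_{\Rc_T}e^{ik\Phi}\,d\lambda_\Rc=\int_Fe^{ik(1+\e f(x))}\,dx=e^{ik}\,\hat\varpi(-\e k)\xrightarrow[k\to+\infty]{}0.\qedhere
\]
\end{proof}

\appendix
\section{Short review about wave packets}\label{app}

The material of this appendix is standard, see \cite{Fol,CR,Zwo}. Scalar products are linear in their first argument, $D=-i\nabla$, and $g_0(y)=e^{-|y|^2/2}$. For $w=(x,\xi)$ and $Y=(a,\zeta)$ in $\R^{2n}$ we define unitary operators by
\begin{gather*}
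\Tc_wg(y)=h^{-\frac n4}e^{\frac ih\innp\xi{y-x}}g\Big(\frac{y-x}{\sqrt h}\Big),\\
W(Y)g(y)=e^{i(\zeta\cdot y-a\cdot D)}g(y)=e^{i\innp\zeta{y-a/2}}g(y-a).
\end{gather*}
The operators $W(Y)$ and $W(Y')$ commute when $Y$ and $Y'$ are symplectically orthogonal. For $w'=(x',\xi')$ a direct computation gives
\begin{equation}\label{TT}
\Tc_w^*\Tc_{w'}=e^{-\frac i{2h}\innp{\xi+\xi'}{x'-x}}\,W\Big(\frac{w'-w}{\sqrt h}\Big).
\end{equation}

Let $c_n=(2\pi)^{-n}\pi^{-n/2}$. The map $v\mapsto\innp v{\Tc_wg_0}$ is an isometry from $L^2(\R^n)$ into $L^2(c_nh^{-n}dw)$. The anti-Wick quantization of $q\in C_0^\infty(\R^{2n})$ is
\begin{equation}\label{AW}
\Opa(q)v=c_nh^{-n}\int q(w)\innp v{\Tc_wg_0}\,\Tc_wg_0\,dw,
\end{equation}
and $\Opa(q)-\Opw(q)=O(h)$ as an operator from $L^{2,-\delta}$ to $L^{2,\delta}$.

Let $\Mc(t,w)$ be the unitary propagator, from time $0$ to time $t$, of $-\Delta+\frac12\innp{V_1''(X(t,w))y}y$. It satisfies $\Mc(t,w)W(Y)=W(d_w\phi^t\,Y)\Mc(t,w)$.

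\begin{lemma}\label{lem-prop}
We have
\[
U_h(t)\Tc_w=e^{\frac ih(\Phi(t,w)+t(E_h-p(w)))}\,\Tc_{\phi^t(w)}\,\Mc_h(t,w),
\]
where, locally uniformly in $(t,w)$, the operators $\Mc_h(t,w)$ are equicontinuous on $\Sc$ and
\[
\Mc_h(t,w)g\xrightarrow[h\to0]{}e^{-\int_0^tV_2(X(s,w))ds}\Mc(t,w)g\quad\text{in }\Sc.
\]
The limit is continuous in $(t,w)$. The same statements hold for the adjoints.
\end{lemma}

\begin{proof}
Substituting in the equation, we see that $\Mc_h$ is the propagator of $-\Delta+\mathcal V_h(t,y)$, where, with $X=X(t,w)$,
\[
\mathcal V_h=h^{-1}\big(V_1(X+\sqrt hy)-V_1(X)-\sqrt h\innp{\nabla V_1(X)}y\big)-iV_2(X+\sqrt hy).
\]
Uniformly in $h$, this potential has a bounded imaginary part, a gradient $O(\jp y)$ and bounded derivatives of order at least $2$. We commute the equation with the operators $y^\gamma\partial^{\gamma'}$, $|\gamma|+|\gamma'|\leq N$, and Gronwall's lemma gives the bounds in $\Sc$. The difference between $\mathcal V_h$ and $\frac12\innp{V_1''(X)y}y-iV_2(X)$ is $O(\sqrt h\jp y^3)$ with all its derivatives. Duhamel's formula then gives the convergence, and also the continuity of the limit. The adjoints solve an equation of the same type backwards in time.
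\end{proof}

\begin{lemma}\label{lem-lin}
Let $L$ be a Lagrangian subspace of $\R^{2n}$, and let $G\in\Sc'$ be invariant under $W(Y)$ for $Y\in L$. Then for all $Y\in\R^{2n}$,
\[
|\innp G{W(Y)g_0}|^2=e^{-\dist(Y,L)^2}|\innp G{g_0}|^2.
\]
Let $(\sA(t),\sB(t))$ be the image of a basis of $L$ under $d_w\phi^t$, and let $\sZ=\sA-i\sB$. Then $G_t=\Mc(t,w)G$ is invariant under $W(Y)$ for $Y\in d_w\phi^t(L)$, and
\[
\innp{G_t}{g_0}=\det\big(\sZ(t)\sZ(0)^{-1}\big)^{-1/2}\innp G{g_0},
\]
where the square root is continuous and equals $1$ at $t=0$.
\end{lemma}

\begin{proof}
$\bullet$ There is an orthogonal symplectic map sending $L$ to $\R^n\times\{0\}$, and its metaplectic operator preserves $g_0$ up to a phase. We may therefore assume that $G$ is a constant, and the first identity is then the Fourier transform of a Gaussian.

$\bullet$ The invariance of $G_t$ follows from the intertwining property of $\Mc$. Let $m=\innp{G_t}{g_0}$ and $\Sigma_{jl}=\innp{G_t}{y_jy_lg_0}$. For each column $(a,\zeta)$ of $(\sA,\sB)$ we have $(\zeta\cdot y-a\cdot D)G_t=0$. Testing this against $y_lg_0$ gives $\Sigma\sZ=m\sA$. Since $-\Delta g_0=(n-|y|^2)g_0$ and $\sZ'=2\sB+iV_1''\sA$, we obtain
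\[
m'=-i\Big(nm-\Tr\Sigma+\frac12\Tr(V_1''\Sigma)\Big)=-\frac m2\Tr(\sZ'\sZ^{-1}),
\]
which proves the formula.
\end{proof}

\begin{thebibliography}{BCKP02}

\bibitem[ACP05]{ACP} G. Alberti, M. Cs\"ornyei and D. Preiss. Structure of null sets in the plane and applications. In \emph{European Congress of Mathematics}, 3--22. Eur. Math. Soc., 2005.

\bibitem[All72]{All} W. K. Allard. On the first variation of a varifold. \emph{Ann. of Math.} 95 (1972), 417--491.

\bibitem[BCKP02]{BCKP} J.-D. Benamou, F. Castella, T. Katsaounis and B. Perthame. High frequency limit of the Helmholtz equations. \emph{Rev. Mat. Iberoamericana} 18 (2002), 187--209.

\bibitem[Bon09]{Bon} J.-F. Bony. Mesures limites pour l'\'equation de Helmholtz dans le cas non captif. \emph{Ann. Fac. Sci. Toulouse Math.} 18 (2009), 445--479.

\bibitem[Cas05]{Cas} F. Castella. The radiation condition at infinity for the high-frequency Helmholtz equation with source term: a wave packet approach. \emph{J. Funct. Anal.} 223 (2005), 204--257.

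\bibitem[CK12]{CK} F. Castella and A. Klak. Radiation condition at infinity for the high-frequency Helmholtz equation: optimality of a non-refocusing criterion. arXiv:1204.1477.

\bibitem[CPR02]{CPR} F. Castella, B. Perthame and O. Runborg. High frequency limit of the Helmholtz equation II: source on a general smooth manifold. \emph{Comm. Partial Differential Equations} 27 (2002), 607--651.

\bibitem[CR97]{CR} M. Combescure and D. Robert. Semiclassical spreading of quantum wave packets and applications near unstable fixed points of the classical flow. \emph{Asymptot. Anal.} 14 (1997), 377--404.

\bibitem[Fol89]{Fol} G. B. Folland. \emph{Harmonic Analysis in Phase Space}. Princeton University Press, 1989.

\bibitem[Fou06]{Fou} E. Fouassier. High frequency analysis of Helmholtz equations: case of two point sources. \emph{SIAM J. Math. Anal.} 38 (2006), 617--636.

\bibitem[Lyo95]{Lyo} R. Lyons. Seventy years of Rajchman measures. \emph{J. Fourier Anal. Appl.}, Kahane special issue (1995), 363--377.

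\bibitem[Mir71]{Mir} L. Mirsky. A dual of Dilworth's decomposition theorem. \emph{Amer. Math. Monthly} 78 (1971), 876--877.

\bibitem[RT89]{RT} D. Robert and H. Tamura. Asymptotic behavior of scattering amplitudes in semi-classical and low energy limits. \emph{Ann. Inst. Fourier} 39 (1989), 155--192.

\bibitem[Roy10]{Roy10} J. Royer. Semiclassical measure for the solution of the dissipative Helmholtz equation. \emph{J. Differential Equations} 249 (2010), 2703--2756.

\bibitem[Roy14]{Roy14} J. Royer. Uniform resolvent estimates for a non-dissipative Helmholtz equation. \emph{Bull. Soc. Math. France} 142 (2014), 591--633. arXiv:1103.3868.

\bibitem[Roy15]{Roy15} J. Royer. Semiclassical measure for the solution of the Helmholtz equation with an unbounded source. \emph{Asymptot. Anal.} 91 (2015), 11--32. arXiv:1302.0811.

\bibitem[SV97]{SV} Yu. Safarov and D. Vassiliev. \emph{The Asymptotic Distribution of Eigenvalues of Partial Differential Operators}. Amer. Math. Soc., 1997.

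\bibitem[WZ06]{WZ} X. P. Wang and P. Zhang. High-frequency limit of the Helmholtz equation with variable refraction index. \emph{J. Funct. Anal.} 230 (2006), 116--168.

\bibitem[WX22]{WX} E. L. Wyman and Y. Xi. A two term Kuznecov sum formula. arXiv:2204.13525.

\bibitem[Zwo12]{Zwo} M. Zworski. \emph{Semiclassical Analysis}. Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
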